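\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\ee{\varepsilon}
\DeclareMathOperator{\tr}{trace}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Exact scaling laws for the number of coexisting attracting periodic solutions in the border-collision normal form.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-dimensional border-collision normal form has an infinite sequence of stable periodic solutions at certain parameter points of codimension three and four. Simpson showed, under additional hypotheses, that $K$ members of the sequence are attracting up to a distance $\ee_K$ of order $\lambda_u^{-K}$ from the former, where $\lambda_u$ is an unstable multiplier, and of order $K^{-2}$ from the latter. He asked whether the prefactors are asymptotically constant, and whether the map must preserve area at a codimension-four point. This paper answers both questions affirmatively, assuming analytic parameter dependence in the codimension-three case.

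In the codimension-four case no additional hypothesis on the point is needed, and $\ee_K = \frac{\vartheta^2}{\alpha-\beta} K^{-2} + \cO(K^{-3})$, where $\beta<\alpha<0$ are the derivatives of a trace and a determinant and $\frac{\sin\vartheta}{\vartheta} = \frac{\alpha}{\beta}$. In special directions $\ee_K$ is instead of order $K^{-1}$. Near a non-degenerate codimension-four point, the set of parameters with at least $K$ such attractors has volume asymptotic to a constant multiple of $K^{-6}$. Every such point is also an end-point of a curve of codimension-three points, which had been thought impossible.
\end{abstract}

%=====================================================================
\section{Introduction}
\label{sec:intro}

A system with many attractors can settle into very different states from nearby initial conditions \cite{Fe08}. Whether this is likely to be observed depends on how much of parameter space supports it. This paper gives sharp answers to that question for two mechanisms that generate attractors in the border-collision normal form \cite{NuYo92},
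\begin{equation}
f(x,y) = A_J \begin{bmatrix} x \\ y \end{bmatrix} + \begin{bmatrix} \mu \\ 0 \end{bmatrix}, \qquad
A_J = \begin{bmatrix} \tau_J & 1 \\ -\delta_J & 0 \end{bmatrix}, \qquad
J = \begin{cases} L, & x \le 0, \\ R, & x \ge 0. \end{cases}
\label{eq:f}
\end{equation}
Here $\mu \ne 0$ is fixed and the parameters are $(\tau_L,\delta_L,\tau_R,\delta_R) \in \mathbb{R}^4$.

Both mechanisms were found by Simpson. Each produces infinitely many stable periodic solutions with itineraries $\cX^k\cY$, where $\cX$ and $\cY$ are fixed words in $L$ and $R$. At the codimension-three points of \cite{Si14a} the matrix product $M_\cX$ associated with $\cX$ has eigenvalues $\lambda_u>1$ and $\lambda_u^{-1}$. At the codimension-four points of \cite{Si14b} it has a repeated unit eigenvalue.

Suppose the parameters depend on $\ee$, with one of these points at $\ee=0$. Let $\kappa(\ee)$ be the number of attracting solutions in the sequence, and let $\ee_K$ measure how far $\ee$ can be increased with $K$ of them present. Theorems 3.4 and 5.5 of \cite{Si14b} state that $\ee_K \sim \varphi(K) \lambda_u^{-K}$ in the first case and $\ee_K \sim \varphi(K) K^{-2}$ in the second, where $\varphi(K)$ is only known to lie between two positive constants. The second law concerns perturbations with $\beta<\alpha<0$, where
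\begin{equation}
\det M_\cX = 1 + \alpha\ee + \cO(\ee^2), \qquad \tr M_\cX = 2 + \beta\ee + \cO(\ee^2).
\label{eq:alphaBeta}
\end{equation}
It was proved assuming that, at $\ee=0$, we have $\delta_L=\delta_R=1$ and the distance from the periodic solutions to the switching manifold $x=0$ tends to infinity. The questions of whether $\varphi(K)$ can be taken constant, and of whether $\delta_L=\delta_R=1$ is forced, were left open.

Later work has concentrated on the homoclinic, codimension-three mechanism. Simpson and Tuffley \cite{SiTu17} extended it to any dimension. Simpson \cite{Si20} unfolded a related codimension-two connection with a dissipative saddle, where each stability region overlaps only its neighbors. Muni, McLachlan and Simpson \cite{MuMc} obtained scaling laws for an analogue in smooth maps. To our knowledge the two theorems of \cite{Si14b} have not been sharpened.

The paper is organized as follows. Notation is fixed in \S\ref{sec:backg}. In \S\ref{sec:three} it is shown that $\varphi(K)$ converges in the codimension-three case. In \S\ref{sec:rigid} we prove that every codimension-four point has $\delta_L=\delta_R=1$, and determine the limiting position of the periodic solutions. As a consequence both extra hypotheses above always hold. This part uses the action of the map with $\mu=0$ on rays, which was studied for $\delta_L=\delta_R=1$ by Lagarias and Rains \cite{LaRaI,LaRaII} and by Roberts, Saito and Vivaldi \cite{RoSa21}.

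In \S\ref{sec:four} the periodic solutions near a codimension-four point are reduced exactly to a boundary value problem for a damped oscillator. This gives the main result, Theorem \ref{th:main}: at every codimension-four point, and for every perturbation with $\beta<\alpha<0$,
\[
\kappa(\ee) = \frac{\vartheta}{\sqrt{\alpha-\beta}}\,\ee^{-\frac12} + \cO(1),
\qquad \text{where} \quad \frac{\sin\vartheta}{\vartheta} = \frac{\alpha}{\beta}, \quad 0<\vartheta<\pi.
\]
Thus the number of attractors is determined to within a bounded error, by a formula in which $\cX$ and $\cY$ enter only through $\alpha$ and $\beta$. We then vary all four parameters together. This yields a $K^{-1}$ law when $\alpha=\beta=0$ and, at non-degenerate points, a $K^{-6}$ law for volume (Theorem \ref{th:volume}). Theorem \ref{th:curve} shows that a curve of codimension-three points emanates from each non-degenerate point, which corrects a claim in \S1 and \S6 of \cite{Si14b}. Section \ref{sec:conc} discusses what remains open, and two calculations are deferred to appendices.

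%=====================================================================
\section{Words, periodic solutions and counting}
\label{sec:backg}

We mostly use the notation of \cite{Si14b}. Let $f^L$ and $f^R$ be the two affine pieces of \eqref{eq:f}, each extended to $\mathbb{R}^2$. For a word $\cW = \cW_0\cdots\cW_{m-1}$, let $f^\cW = f^{\cW_{m-1}}\circ\cdots\circ f^{\cW_0}$ and $M_\cW = A_{\cW_{m-1}}\cdots A_{\cW_0}$. A {\em $\cW$-cycle} is a periodic sequence of points obtained by applying the pieces in the order $\cW$. It exists and is unique exactly when $\det(I-M_\cW) \ne 0$. As in \cite{Si14b}, it is called {\em stable} if the eigenvalues of $M_\cW$ have modulus at most $1$. They have modulus less than $1$ if and only if
\begin{equation}
\det M_\cW < 1, \qquad |\tr M_\cW| < 1 + \det M_\cW.
\label{eq:triangle}
\end{equation}
A sequence of points {\em follows} a sequence of symbols if $x \le 0$ at each $L$ and $x \ge 0$ at each $R$. It does so {\em strictly} if the inequalities are strict. A $\cW$-cycle is {\em (strictly) admissible} if it (strictly) follows $\cW$. We write $x(z)$ and $y(z)$ for the components of a point $z$.

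Throughout, $\cX$ is a primitive word (not a power of a shorter word) of length $n$, $\cY$ is a word of length $q$, and $\cX_0 \ne \cY_0$. Let $\cS[k]$ be the periodic repetition of $\cX^k\cY$, indexed so that $\cY$ occupies positions $0,\ldots,q-1$. Then $M_{\cS[k]} = M_\cX^k M_\cY$, and as $k\to\infty$ the sequences $\cS[k]$ converge to
\[
\cS = \cdots\cX\cX\cY\cX\cX\cdots.
\]
Both types of special parameter point satisfy the following condition.
\begin{itemize}
\item[(H)] For infinitely many $k$ the $\cS[k]$-cycle is unique, strictly admissible and stable.
\end{itemize}

We say that $k \ge 1$ is {\em counted} if the $\cS[k]$-cycle is strictly admissible and satisfies \eqref{eq:triangle}, so that it is an attractor of $f$. Let $\kappa$ be the number of counted $k$. For a one-parameter family and a small fixed $\ee^*>0$, put
\[
\ee_K = \sup\{\, 0<\ee\le\ee^* : \kappa(\ee) \ge K \,\}.
\]
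In \cite{Si14b} the supremum is over $\kappa(\ee)=K$. Since we estimate $\kappa$ itself, our formulas also hold for that definition whenever the value $K$ is attained.

If $\delta_L=\delta_R=1$, the $\cS[k]$-cycle satisfies $x_{i+1}+x_{i-1} = \tau_{\cS[k]_i}x_i+\mu$, which is unchanged by reversing time. Hence in this case
\begin{equation}
\cS_{h-i}=\cS_i \text{ for all } i \quad\Longrightarrow\quad
x_{h-i}=x_i \text{ on every unique $\cS[k]$-cycle with $k$ large.}
\label{eq:reversible}
\end{equation}
The letter $C$ denotes a positive constant whose value may change from line to line.

%=====================================================================
\section{An exact scaling law near codimension-three points}
\label{sec:three}

A {\em codimension-three point} is a point at which (H) holds, $M_\cX$ has eigenvalues $0\le\lambda_1<1<\lambda_2$, and the eigenvector for $\lambda_2$ is not vertical. Near such a point we use coordinates centered at the fixed point of $f^\cX$ and aligned with the eigenvectors, so that
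\[
f^\cX(w) = \begin{bmatrix}\lambda_1&0\\0&\lambda_2\end{bmatrix}w, \qquad
f^\cY(w) = \begin{bmatrix}\gamma_{11}&\gamma_{12}\\\gamma_{21}&\gamma_{22}\end{bmatrix}w + \begin{bmatrix}\sigma_1\\\sigma_2\end{bmatrix}.
\]
At the point itself $\lambda_1\lambda_2=1$ and $\gamma_{22}=\sigma_2=0$; see \cite{Si14a} or \cite[Theorem 3.1]{Si14b}. Apart from analyticity, the hypotheses of the next theorem are those of \cite[Theorem 3.4]{Si14b}.

\begin{theorem}
\label{th:three}
Let the parameters be analytic functions of $\ee$, with a codimension-three point at $\ee=0$, and let $\lambda_u=\lambda_2(0)$. Suppose that $\gamma_{22}'(0)\ne0$, and that at $\ee=0$ the distance from the $\cS[k]$-cycle to the switching manifold does not tend to zero. If $\det M_\cY(0)=1$, suppose also that $(\det M_\cX)'(0)<0$. Then $\ee_K \sim \varphi\lambda_u^{-K}$ for a constant $\varphi>0$.
\end{theorem}

\begin{proof}
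Let $\delta=\det M_\cY(0)$, which equals $\det M_{\cS[k]}(0)$ for all $k$. By (H) we have $-1<\delta\le1$, because a stable cycle with determinant $-1$ has a unit eigenvalue. Put $\xi=\ee\lambda_u^k$. Since $\tr M_{\cS[k]} = \gamma_{11}\lambda_1^k+\gamma_{22}\lambda_2^k$, every counted $k$ has $\ee\lambda_2(\ee)^k=\cO(1)$, and so $k=\cO(|\ln\ee|)$ and $\xi=\cO(1)$.

Now let $\ee\to0^+$ and $k\to\infty$ with $\xi$ bounded, and evaluate coefficients at $\ee=0$. The trace of $M_{\cS[k]}$ is $\gamma_{22}'\xi+o(1)$. Its determinant is $\delta+o(1)$, and is less than $1$ by the last hypothesis. So the threshold for \eqref{eq:triangle} is $\xi_1+o(1)$, where $\xi_1=(1+\delta)/|\gamma_{22}'|$.

The blocks of the cycle begin at points $(\lambda_1(\ee)^jU,\lambda_2(\ee)^{j-k}V)$, for $j=0,\ldots,k$, and $f^\cY$ maps the last of these to the first. Solving for $U$ and $V$ gives
\[
V = V(\xi)+o(1), \qquad U=\gamma_{12}V(\xi)+\sigma_1+o(1), \qquad
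V(\xi)=\frac{\gamma_{21}\sigma_1+\sigma_2'\xi}{1+\delta-\gamma_{22}'\xi},
\]
uniformly on compact subsets of $[0,\xi_1)$. Define the {\em margin} of a sequence of points to be $\inf_i(\pm x_i)$, with the plus sign at each $R$ and the minus sign at each $L$. At $\ee=0$, let $m(V)$ be the margin of the sequence with symbols $\cS$ whose blocks begin at $(0,\lambda_u^{-j}V)$ up to and including $\cY$, and at $(\lambda_u^{-j}(\gamma_{12}V+\sigma_1),0)$ after it, where $j\ge0$. The margin of the $\cS[k]$-cycle is then $m(V(\xi))+o(1)$, with the same uniformity.

The function $m$ is finite and concave, being an infimum of affine functions with bounded coefficients. The hypotheses at $\ee=0$ give $m(V(0))>0$. Also $V(\xi)$ is constant or strictly monotone. Hence there exists $\xi_*\in(0,\xi_1]$ such that $m(V(\xi))$ is positive on $[0,\xi_*)$ and negative on $(\xi_*,\xi_1)$. Given $\eta>0$, it follows that for small $\ee$ all sufficiently large $k$ are counted if $\ee\lambda_u^k<\xi_*-\eta$, and are not counted if $\ee\lambda_u^k>\xi_*+\eta$.

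By analyticity, each fixed $k$ is counted either for all small $\ee>0$ or for no small $\ee>0$. Only finitely many $k$, say $k_0$ of them, are of the second kind. Thus for small $\ee$ the integer $\kappa(\ee)+k_0$ lies between the two numbers $\lfloor\log_{\lambda_u}((\xi_*\pm\eta)/\ee)\rfloor$. The theorem follows with $\varphi=\xi_*\lambda_u^{-k_0}$.
\end{proof}

Analyticity is used only to control finitely many small values of $k$. For a smooth family the same proof applies if these are omitted from the count.

%=====================================================================
\section{Rigidity of codimension-four points}
\label{sec:rigid}

A {\em codimension-four point} is a point at which (H) holds and $M_\cX\ne I$ has a repeated unit eigenvalue. We use the following facts from \cite[Lemma 4.1 and Theorem 4.2]{Si14b}. The eigenvector of $M_\cX$ can be written as $(1,\nu)$, and in the coordinates $x$ and $\ell=y-\nu x$,
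\begin{equation}
f^\cX(x,\ell) = (x+\omega_{12}\ell+\rho_1,\ \ell+\rho_2), \qquad
f^\cY(x,\ell) = (\gamma_{11}x+\gamma_{12}\ell+\sigma_1,\ -\ell+\sigma_2),
\label{eq:known}
\end{equation}
where $\omega_{12}\ne0$, $\rho_2\ne0$ and $\gamma_{11}\ne1$.

\subsection{A limiting orbit and the signs of the determinants}

Let $F$ be the map \eqref{eq:f} with $\mu=0$. It is positively homogeneous, so it acts on rays from the origin.

Along the $\cS[k]$-cycle, the $k$ applications of $f^\cX$ take $\ell$ from $\frac12(\sigma_2-k\rho_2)$ to $\frac12(\sigma_2+k\rho_2)$, and so change $x$ by a constant multiple of $k$. As $\gamma_{11}\ne1$, the zeroth point of the cycle is an affine function of $k$. Hence for each $i\in\mathbb{Z}$ the $i^{\rm th}$ point, divided by $k$, has a limit $P_i$. By (H), $\{P_i\}$ is an orbit of $F$ that follows $\cS$. By \eqref{eq:known} there is an eigenvector $\zeta$ of $M_\cX$ such that
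\begin{equation}
P_{-jn}=P_0+j\zeta, \qquad P_{q+jn}=P_q+j\zeta \quad (j\ge0), \qquad \ell(P_q)=-\ell(P_0)\ne0.
\label{eq:P}
\end{equation}

Define the $n$-periodic sequence $\zeta_0=\zeta$, $\zeta_{i+1}=A_{\cX_i}\zeta_i$, with indices of $\cX$ taken modulo $n$. It follows $\cX$ because $\zeta_i=\lim_{j\to\infty}P_{i-jn}/j$. In fact it does so strictly. If $x(\zeta_m)=0$ with $0\le m<n$, then $z\mapsto x(A_{\cX_{m-1}}\cdots A_{\cX_0}z)$ is a nonzero multiple of $\ell$. It then has opposite signs at $P_{-n}$ and $P_q$, although the orbits of both points follow $\cX$. Since $\cX$ is primitive, $\zeta_0,\ldots,\zeta_{n-1}$ therefore lie on distinct rays.

\begin{lemma}
\label{le:positive}
At a codimension-four point, $\delta_L>0$ and $\delta_R>0$.
\end{lemma}

\begin{proof}
Negating $x$, $y$ and $\mu$ interchanges $L$ and $R$, so there are three cases to exclude.

{\em Case 1: $\delta_R=0$.} Since $\det M_\cX=1$ we have $\cX=L$, $\tau_L=2$, $\delta_L=1$ and $\ell=x+y$. Then $\cY_0=R$, so $M_\cY$ is singular, and by \eqref{eq:known} its kernel is spanned by $(1,-1)$. This is also the kernel of $A_R$, so $\tau_R=1$. Now both $A_L$ and $A_R$ preserve $\ell$, whereas $M_\cY$ negates it.

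{\em Case 2: $\delta_L,\delta_R<0$.} Here $F$ acts on the circle of rays as an orientation-reversing homeomorphism. Such a map has two fixed points, exchanges the two arcs between them, and has no period greater than two. Since $\det M_\cX=1$ we have $n=2$, so $\zeta_0$ and $\zeta_1$ lie in different arcs. The rays of $P_{2j}$ form a strictly monotone sequence in one arc and tend to the ray of $\zeta_0$ as $j\to-\infty$. So they cannot tend to the ray of $\zeta_0$ or $\zeta_1$ as $j\to\infty$, contradicting \eqref{eq:P}.

{\em Case 3: $\delta_L>0>\delta_R$.} The range of $F$ lies in $y\ge0$, and
\begin{equation}
y(A_Jz)>0 \quad\Longleftrightarrow\quad z \text{ lies strictly on side } J \text{ of the switching manifold}.
\label{eq:side}
\end{equation}
Define $\eta_i$ for $i\in\mathbb{Z}$ by $\eta_q=\zeta$ and $\eta_{i+1}=A_{\cS_i}\eta_i$. By \eqref{eq:known}, $\eta_{-n}=\eta_0=\zeta/\gamma_{11}$. As $\cS_{-n}\ne\cS_0$, the values of $t$ for which $\{P_i+t\eta_i\}$ follows $\cS$ form a compact interval $[t_-,t_+]$ containing $0$. The $\eta_i$ are bounded and $|x(P_i)|\to\infty$ as $|i|\to\infty$, so only finitely many $i$ constrain this interval. Hence there are indices $i_\pm$ with $x(P_{i_\pm}+t_\pm\eta_{i_\pm})=0$, such that $\eta_{i_-}$ lies strictly on side $\cS_{i_-}$ and $\eta_{i_+}$ lies strictly on the side opposite to $\cS_{i_+}$. In particular $i_-\ne i_+$.

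Each sequence $\{P_i+t_\pm\eta_i\}$ is a nonzero orbit of $F$ and lies in $y\ge0$, so it is on the positive $y$-axis at time $i_\pm$. By \eqref{eq:P} it never visits the same ray twice, so it does not return to the switching manifold. Thus the positive $y$-axis has an unambiguous forward itinerary, and $\cS_{i_-+j}=\cS_{i_++j}$ for all $j\ge1$. Therefore $\cS_i$ is periodic for $i>\min(i_-,i_+)$. For these $i$ it follows that $\cS_i=\cX_{i-q}$ and $\eta_i=\zeta_{i-q}$. In particular $y(\eta_{i_++1})>0$. By \eqref{eq:side}, $\eta_{i_+}$ lies on side $\cS_{i_+}$, a contradiction.
\end{proof}

\subsection{A connection between the two halves of the switching manifold}

By Lemma \ref{le:positive}, $F$ acts on rays as an orientation-preserving homeomorphism. The rays of the $\zeta_i$ cut the plane into $n$ open sectors, which $F$ permutes in a single cycle. Let $\Sigma$ be the sector containing $P_0$. The rays of $P_{jn}$ move monotonically through $\Sigma$, and by \eqref{eq:P} they run from the ray of $\zeta_0$ to that of $\zeta_{-q}$. These two rays are therefore the edges of $\Sigma$. So $F^q$ moves each of the $n$ rays to a neighbor, and
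\begin{equation}
\gcd(n,q)=1.
\label{eq:gcd}
\end{equation}

As was done for unstable manifolds in \cite{Si14a}, we now follow a whole line of initial points through the excursion. For $s\ge1$ the orbit of $P_0+s\zeta$ follows $\cX$, and $F^n(P_0+s\zeta)=P_0+(s-1)\zeta$. So for each $t\in\mathbb{R}$ there is an orbit $\{z_i(t)\}$ of $F$ with $z_{-jn}(t)=P_0+(t+j)\zeta$ for all large $j$. It satisfies
\[
z_i(0)=P_i, \qquad z_{i+n}(t)=z_i(t-1).
\]
As $t$ runs through $\mathbb{R}$, the ray of $z_i(t)$ sweeps strictly monotonically across the whole of $F^i(\Sigma)$. Let $Z$ be the set of $t$ for which the orbit meets the switching manifold. Each half of the switching manifold contributes one coset of $\mathbb{Z}$ to $Z$, and an orbit meets each half at most once.

The ray of $z_{q+jn}(t)$ tends to that of $\zeta$ as $j\to\infty$. Hence the sequence in
\[
\Phi(t)=\lim_{j\to\infty}M_\cX^{-j}z_{q+jn}(t)
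\]
is eventually constant, locally uniformly in $t$. The function $\Phi$ is continuous, $\Phi(0)=P_q$, and $\Phi(t-1)=M_\cX\Phi(t)$. In particular $\ell\circ\Phi$ has period $1$. On each component of $\mathbb{R}\setminus Z$ the itinerary is constant, so there
\begin{equation}
\Phi(t)=G(P_0+t\zeta), \qquad G=M_\cX^{-j}M_\cW M_\cX^{-j},
\label{eq:G}
\end{equation}
where $j$ is large and $\cW$ consists of positions $-jn,\ldots,q+jn-1$ of the itinerary.

\begin{lemma}
\label{le:connection}
The set $Z$ is a single coset of $\mathbb{Z}$. That is, an iterate of $F$ maps one half of the switching manifold onto the other.
\end{lemma}

\begin{proof}
Suppose there are two cosets. Then each orbit $\{z_i(t)\}$ has at most one point on the switching manifold, and this point changes sides as $t$ is varied. So some component of $\mathbb{R}\setminus Z$ with $0$ in its closure has itinerary $\cS$. On this component $G=M_\cY$, so $\ell\circ\Phi$ is constant by \eqref{eq:known}. But $\ell\circ\Phi$ is continuous and periodic with two affine pieces per period, so it is constant everywhere. Thus the curve $\Phi$ lies in a line.

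Fix $t$ and compare the left and right derivatives of $z_i$ at $t$. They are equal and nonzero for large negative $i$, and parallel for large positive $i$. At every step except at most one they are multiplied by the same invertible matrix. So they are parallel for all $i$. Hence each curve $z_i$ has no corners. It is injective and unbounded at both ends, so it is a full line. Every sector is therefore a half-plane, which means that $n=2$ and $\zeta_1$ is parallel to $\zeta_0$.

Now $(1,\nu)$ is an eigenvector of both $A_L$ and $A_R$. This gives $\delta_J=-\nu(\tau_J+\nu)$, and so $\ell\circ f^J=-\nu(\ell+\mu)$ for $J=L,R$. By \eqref{eq:known}, $(-\nu)^q=-1$, so $\nu=1$. Then $\ell\circ f^\cX=\ell$, which contradicts $\rho_2\ne0$.
\end{proof}

\subsection{Area preservation and symmetry}

Define $\xi_i$ for $i\in\mathbb{Z}$ by $\xi_0=\zeta$ and $\xi_{i+1}=A_{\cS_i}\xi_i$.

\begin{theorem}
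\label{th:rigid}
At every codimension-four point:
\begin{enumerate}
\item[i)] $\delta_L=\delta_R=1$ and $\tau_L\ne\tau_R$, and the proportion of $L$'s in $\cY$ differs from that in $\cX$;
\item[ii)] there exists $h\in\mathbb{Z}$ such that $\cS_{h-i}=\cS_i$, $x(P_{h-i})=x(P_i)$ and $x(\xi_{h-i})=-x(\xi_i)$ for all $i$;
\item[iii)] the sequence $\{P_i+t\xi_i\}$ follows $\cS$ if and only if $|t|\le\frac12$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(t_-,t_+)$ be any component of $\mathbb{R}\setminus Z$ with $0$ in its closure, and let $G$ and $\cW$ be as in \eqref{eq:G}. By Lemma \ref{le:connection}, $t_+-t_-=1$. So the periodic function $\ell\circ\Phi$ is affine over a whole period, and is constant. By \eqref{eq:P},
\[
-G\zeta=\Phi(t_-)-\Phi(t_+)=(M_\cX-I)\Phi(t_+)=(M_\cX-I)P_q=\zeta.
\]
Also $GP_0=P_q$ and $\ell(P_q)=-\ell(P_0)$. So both eigenvalues of $G$ are $-1$.

Let $m$ be the number of $L$'s in $\cX$, and let $m'+2jm$ be the number in $\cW$. Then
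\[
\delta_L^m\delta_R^{n-m}=\det M_\cX=1, \qquad \delta_L^{m'}\delta_R^{q-m'}=\det G=1.
\]
These equations force $\delta_L=\delta_R=1$ provided $mq\ne m'n$. If $n\ge2$ this inequality follows from $0<m<n$ and \eqref{eq:gcd}. If $n=1$, equality would mean that $\cW$ is a power of $\cX$, and then $G$ would have eigenvalue $1$. So $\delta_L=\delta_R=1$. If also $\tau_L=\tau_R$, then $f$ is affine and every unique cycle is a fixed point, contrary to (H).

Now $\gamma_{11}=-1$, so $G$ and $M_\cY$ agree on $\zeta$ and $P_0$, and are equal. We claim that the component can be chosen to have itinerary $\cS$. This is clear if $0\notin Z$. If $0\in Z$, the itineraries of the two adjacent components are opposite at two positions and agree with $\cS$ elsewhere. If neither were $\cS$, each would differ from $\cS$ in one symbol, and cancelling common factors in $G=M_\cY$ would give $A_L=A_R$. This proves the claim. With this choice $m'$ is the number of $L$'s in $\cY$, which completes (i). Moreover $z_i(t)=P_i+t\xi_i$ on $[t_-,t_+]$. As $t_\pm\in Z$, this affine family follows $\cS$ for no other $t$.

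The next step is the reflection argument of \cite[Theorem 3.4]{LaRaI} and \cite{RoSa21}. The numbers $x_i(t)=x(z_i(t))$ satisfy $x_{i+1}+x_{i-1}=\tau_Jx_i$, with $J$ determined by the sign of $x_i$. At $t=t_+$ the orbit meets the two halves of the switching manifold at times $i_1$ and $i_2$. So $x_{i_1}=x_{i_2}=0$, and $x_{i_1+1}$ has the same sign as $x_{i_2-1}=-x_{i_2+1}$. The reflected solution $x_{i_1+i_2-i}$ is therefore a positive multiple of $x_i$. Reflecting twice shows that the multiple is $1$.

Put $h=i_1+i_2-n$. Then $x_{h-i}(t_-)=x_{h-i+n}(t_+)=x_i(t_+)$ for all $i$, and by linear interpolation
\[
x_{h-i}(t)=x_i(t_-+t_+-t), \qquad t_-\le t\le t_+.
\]
At the midpoint this gives $\cS_{h-i}=\cS_i$. Letting $k\to\infty$ in \eqref{eq:reversible} then gives $x_{h-i}(0)=x_i(0)$, so $x_0(t_-+t_+)=x_0(0)$. Since $x(\zeta)\ne0$ we conclude that $t_-+t_+=0$, and (ii) and (iii) follow.
\end{proof}

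%=====================================================================
\section{Exact scaling laws near codimension-four points}
\label{sec:four}

In this section $p\in\mathbb{R}^4$ is a small displacement of the parameters from a codimension-four point.

\subsection{Reduction to a damped oscillator}

Written as a $3\times3$ matrix, the affine map $f^\cX$ is nearly unipotent. It has a real principal logarithm, analytic in $p$, so $f^\cX=\phi^1$ for an affine flow $\phi^t$ with matrix part $e^{tB}$. Write the eigenvalues of $B$ as $-a\pm\sqrt{-\omega}$. At $p=0$, Theorem \ref{th:rigid} and \eqref{eq:known} give $M_\cY=-e^{cB}$ for some $c\in\mathbb{R}$. We keep $c$ fixed and let $\Gamma=\phi^{-c}\circ f^\cY$. The matrix part of $\Gamma$ is $-I+\cO(|p|)$, so $\Gamma$ has a unique fixed point, which we take as the origin.

Let $e_2$ be the velocity of the flow at the origin and let $e_1=(B+2aI)e_2$. These vectors are independent because $\omega_{12}\rho_2\ne0$. In the coordinates $w=(u,v)$ that they define, the flow and $\Gamma$ are
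\begin{equation}
\dot u=v, \qquad \dot v=1-(\omega+a^2)u-2av, \qquad
\Gamma=-\begin{bmatrix}1+r_{11}&r_{12}\\r_{21}&1+r_{22}\end{bmatrix},
\label{eq:osc}
\end{equation}
with $r_{ij}=\cO(|p|)$. Put $T=k+c$. An $\cS[k]$-cycle corresponds exactly to a solution $w(t)$ of \eqref{eq:osc} with $w(0)=\Gamma w(T)$. Its zeroth point is $w(T)$, and its $\cX$-blocks begin at $w(T-k),\ldots,w(T-1)$.

Define $b$, $g$ and $d$ by
\[
\det\Gamma=e^{-2b}, \qquad g=-e^b\tr\big((B+aI)\Gamma\big), \qquad d=-e^b\tr\Gamma.
\]
The analytic functions $a,\omega,b,g$ vanish at $p=0$ and serve as unfolding parameters. We have
\begin{equation}
d=2+\cO(|p|^2), \qquad r_{21}=g+\cO(|p|^2), \qquad r_{22}=-b+\cO(|p|^2).
\label{eq:firstOrder}
\end{equation}
The first two formulas follow by expanding the definitions. The third is a consequence of the symmetry of $\cS$ and is derived in Appendix \ref{app:symmetry}.

Let $s_j(t)=\sum_{m\ge0}(-\omega)^mt^{2m+j}/(2m+j)!$. For $\omega=\theta^2\ne0$,
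\[
s_0=\cos\theta t, \qquad s_1=\frac{\sin\theta t}{\theta}, \qquad s_2=\frac{1-s_0}{\omega}, \qquad s_3=\frac{t-s_1}{\omega}.
\]
Also let $I_\pm(t)=\int_0^te^{\pm a(t-t')}s_1(t')\,dt'$. Unless stated otherwise these functions are evaluated at $T$. Since $e^{TB}=e^{-aT}\big(s_0I+s_1(B+aI)\big)$, the matrix $M_{\cS[k]}$ has determinant $e^{-2(aT+b)}$ and trace $-e^{-(aT+b)}(ds_0+gs_1)$. So \eqref{eq:triangle} becomes
\begin{equation}
aT+b>0, \qquad |ds_0+gs_1|<2\cosh(aT+b).
\label{eq:stab}
\end{equation}
When \eqref{eq:stab} holds, $D=\det(I-M_{\cS[k]})$ lies in $(0,4)$.

The zeroth point solves $(I-e^{TB}\Gamma)w(T)=\phi^T(0)$. Here $\phi^T(0)=e^{-aT}(I_+,s_1)$, and the adjugate of $e^{TB}$ maps this vector to $-e^{-2aT}\phi^{-T}(0)=e^{-aT}(-I_-,s_1)$. Cramer's rule therefore gives
\begin{equation}
e^{aT}D\,w(T)=\begin{bmatrix}U\\V\end{bmatrix}
=\begin{bmatrix}I_+-(1+r_{22})I_--r_{12}s_1\\(2+r_{11})s_1+r_{21}I_-\end{bmatrix}.
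\label{eq:UV}
\end{equation}
Finally, $\tilde u=e^{at}u$ satisfies $\tilde u''+\omega\tilde u=e^{at}$. Multiplying by $s_1(t)$ and integrating over $[0,T]$ gives, when $s_1\ne0$,
\begin{equation}
v(T)=\frac{I_-}{s_1}+\Big(\frac{s_0}{s_1}-a\Big)u(T)-\frac{e^{-aT}}{s_1}u(0).
\label{eq:green}
\end{equation}

\subsection{A uniform criterion for admissibility}

The next lemma replaces all $kn+q$ admissibility conditions by two inequalities.

\begin{lemma}
\label{le:adm}
There is a constant $C$ with the following property. Let $p$ be small, let $k\ge2$, and suppose the $\cS[k]$-cycle is unique, with zeroth point $w=(u,v)$.
\begin{enumerate}
\item[i)] If $\omega(k-1)^2<\pi^2$ and $\frac v2-|u|>C(1+|p||w|)$, then the cycle is strictly admissible.
\item[ii)] If the cycle is admissible, then $\omega(k-1)^2<\pi^2$ and $\frac v2-|u|\ge-C(1+|p||w|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0\le m<n$. Let $\chi(t)$ be the $x$-component of the image of $w(t)$ under the first $m$ steps of $\cX$, negated if $\cX_m=L$. Then $\chi=c_1u+c_2v+c_3$, with coefficients analytic in $p$. By \eqref{eq:osc},
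\[
\ddot\chi+2a\dot\chi+(\omega+a^2)\chi=c_1+(\omega+a^2)c_3.
\]
At $p=0$, equation \eqref{eq:UV} gives $w(T)=(0,T/2)$. So as vectors in the basis $e_1,e_2$ we have $P_0=(0,\frac12)$ and $\zeta=(-\frac12,0)$. Since $\{\zeta_i\}$ strictly follows $\cX$, we have $c_1<0$. The right-hand side above is therefore a negative constant for all small $p$.

If $\omega>0$, then $\chi$ is a negative constant plus a damped sinusoid of frequency $\sqrt\omega<\pi$. Admissibility requires the sinusoid to be positive at $k$ times with unit spacing, and this forces $(k-1)\sqrt\omega<\pi$. Conversely, suppose $\omega(k-1)^2<\pi^2$. Then the Dirichlet Green's function of $-\frac{d^2}{dt^2}-\omega$ on $[T-k,T-1]$ is positive. Applying this to $e^{at}\chi$ shows that $\chi$ is positive on the interval if it is positive at both ends.

It remains to treat the conditions at the positions $-n\le i<q+n$. These do not depend on $k$, and read $l_i(w)+\cO(1+|p||w|)\ge0$, where the $l_i$ are nonzero linear forms determined at $p=0$. If $\{P_i+t\xi_i\}$ follows $\cS$ at these positions, then it does so at all positions, because moving outwards by $n$ places adds a point of the periodic orbit $\{\zeta_i\}$. So by Theorem \ref{th:rigid}(iii), the convex cone $\{l_i\ge0\text{ for all }i\}$ meets the line $v=\frac12$ in the segment $|u|\le\frac14$. The cone is therefore $|u|\le v/2$.

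It follows that each $l_i$ is a nonnegative combination of $v/2+u$ and $v/2-u$, and that positive multiples of both occur among the $l_i$. Hence $\min_il_i(w)$ has the sign of $v/2-|u|$ and at least a fixed multiple of its size. This gives (i) and (ii).
\end{proof}

At $p=0$ we have $w=(0,T/2)$ and each $\chi$ is concave. So the proof also shows that the distance from the $\cS[k]$-cycle to the switching manifold always grows linearly with $k$.

\subsection{The constant in the inverse square law}

\begin{theorem}
\label{th:main}
Let the parameters of \eqref{eq:f} be smooth functions of $\ee$, with any codimension-four point at $\ee=0$, and define $\alpha$ and $\beta$ by \eqref{eq:alphaBeta}.
\begin{enumerate}
\item[i)] Suppose $\beta<\alpha<0$. Let $\vartheta\in(0,\pi)$ be the solution of $\frac{\sin\vartheta}{\vartheta}=\frac\alpha\beta$, and let $\varphi=\frac{\vartheta^2}{\alpha-\beta}$. Then, as $\ee\to0^+$ and $K\to\infty$,
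\[
\kappa(\ee)=\sqrt\varphi\,\ee^{-\frac12}+\cO(1), \qquad \ee_K=\varphi K^{-2}+\cO(K^{-3}).
\]
\item[ii)] If $\alpha>0$ or $\beta>\alpha$, then $\kappa(\ee)$ is bounded as $\ee\to0^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
From $\det M_\cX=e^{-2a}$ and $\tr M_\cX=2e^{-a}s_0(1)$ we obtain
\[
a=-\tfrac\alpha2\ee+\cO(\ee^2), \qquad \omega=(\alpha-\beta)\ee+\cO(\ee^2).
\]
Also $b$, $g$ and the $r_{ij}$ are $\cO(\ee)$. By ignoring finitely many $k$ we may assume $k\ge2$ and $T\ge1$.

(i) Let $\theta=\sqrt\omega$. By Lemma \ref{le:adm}, only values $T\le\pi/\theta+\cO(1)$ matter. In this range $\ee T^2=\cO(1)$, so
\[
I_+-I_-=2\int_0^T\sinh\big(a(T-t)\big)s_1(t)\,dt=2as_3+o(1), \qquad I_-=\cO(T^2).
\]
By \eqref{eq:UV}, $U=2as_3+\cO(1)$ and $V=2s_1+\cO(1)$, and both are $\cO(\ee^{-\frac12})$. Since $s_3=(T-s_1)/\omega\ge0$ and $2a/\omega=-\alpha/(\alpha-\beta)+\cO(\ee)$,
\begin{equation}
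\frac V2-|U|=\frac{\alpha\theta T-\beta\sin\theta T}{(\alpha-\beta)\theta}+\cO(1).
\label{eq:margin}
\end{equation}
The function $\alpha s-\beta\sin s$ has simple zeros at $0$ and $\vartheta$, is positive between them, and is negative on $(\vartheta,2\pi]$. So for any $C$ there exists $C'$ such that \eqref{eq:margin} is greater than $C$ for $C'\le T\le\vartheta/\theta-C'$, and less than $-C$ for $T\ge\vartheta/\theta+C'$.

Whenever \eqref{eq:stab} holds we have $0<e^{aT}D<5$. After multiplication by $e^{aT}D$, the thresholds in Lemma \ref{le:adm} are then $\cO(1)$. So no $k$ with $T\ge\vartheta/\theta+C'$ is counted, and every $k$ with $C'\le T\le\vartheta/\theta-C'$ is counted provided \eqref{eq:stab} holds.

In the latter range $aT+b>0$ if $C'$ is large. Moreover $s_1\ge T\sin(\vartheta)/\vartheta$ is large, and $2-2|s_0|\ge1-s_0^2=\omega s_1^2$. Hence
\[
2-|ds_0+gs_1|\ge\omega s_1^2-C\ee s_1>0,
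\]
and \eqref{eq:stab} does hold. Therefore $\kappa(\ee)=\vartheta/\theta+\cO(1)$, and both formulas follow.

(ii) If $\alpha>0$, the inequality $aT+b>0$ bounds $T$. If $\beta>\alpha$, let $\lambda=\sqrt{-\omega}$, which is of order $\ee^{\frac12}$. Then $|aT+b|\le\lambda T/2$, so
\[
2\cosh\lambda T-2\cosh(aT+b)\ge\cosh\lambda T-1.
\]
By \eqref{eq:firstOrder} and \eqref{eq:stab}, a counted $k$ has $\cosh\lambda T-1<C\lambda\sinh\lambda T$. That is, $\tanh(\lambda T/2)<C\lambda$, so $T$ is bounded.
\end{proof}

The first numerical example of \cite[\S5.3]{Si14b} has $\alpha=-1$ and $\beta=-3(\sqrt2-1)$, which gives $\varphi\approx5.14$. The third has $\alpha=-1$ and $\beta=-2$, which gives $\varphi\approx3.59$. Theorem \ref{th:main} also proves the limit $\ee_{2K}/\ee_K\to\frac14$ that was observed there.

\subsection{Varying all four parameters}

For $\eta=(a,\omega,b,g)\in\mathbb{R}^4$, let $\cN(\eta)$ be the Lebesgue measure of the set of $t>0$ for which
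\begin{equation}
\omega t^2<\pi^2, \qquad at+b>0, \qquad |2s_0+gs_1|<2, \qquad |2as_3+bs_2|<s_1+\tfrac g2s_2,
\label{eq:N}
\end{equation}
with the $s_j$ evaluated at $t$. This function does not depend on the codimension-four point. It is positive if $b>0>g$, because \eqref{eq:N} then holds for small $t$. Rescaling $t$ shows that
\begin{equation}
\cN(r^2a,r^2\omega,rb,rg)=r^{-1}\cN(a,\omega,b,g), \qquad r>0.
\label{eq:homog}
\end{equation}

\begin{proposition}
\label{pr:limit}
Let $K\to\infty$ through real values, and let $p=\cO(K^{-1})$ be such that
\[
(K^2a,K^2\omega,Kb,Kg)\to\hat\eta=(\hat a,\hat\omega,\hat b,\hat g).
\]
If $\hat\omega\ne0$, $\hat g^2+4\hat\omega\ne0$ and $(\hat a,\hat b)\ne(0,0)$, then $\kappa(p)/K\to\cN(\hat\eta)$.
\end{proposition}

\begin{proof}
First, every counted $k$ is $\cO(K)$. For $\hat\omega>0$ this follows from Lemma \ref{le:adm}. For $\hat\omega<0$ let $\lambda=\sqrt{-\omega}$. Then $ds_0+gs_1=\frac12(d+g/\lambda)e^{\lambda T}+\cO(1)$, where $d+g/\lambda$ has a nonzero limit. As $a=o(\lambda)$, \eqref{eq:stab} bounds $\lambda T$. For the same reasons the set defined by \eqref{eq:N} at $\hat\eta$ is bounded.

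Now let $T=Kt$ with $t$ bounded, and write $\hat s_j$ for $s_j(t)$ computed with $\hat\omega$. By \eqref{eq:firstOrder} and \eqref{eq:UV}, uniformly in $t$,
\begin{gather*}
K(aT+b)\to\hat at+\hat b, \qquad ds_0+gs_1\to2\hat s_0+\hat g\hat s_1, \\
U/K\to2\hat a\hat s_3+\hat b\hat s_2, \qquad V/K\to2\hat s_1+\hat g\hat s_2.
\end{gather*}
When \eqref{eq:stab} holds, the thresholds for $V/2-|U|$ in Lemma \ref{le:adm} are again $\cO(1)$. Each condition in \eqref{eq:N} compares analytic functions of $t$ that are not identical, so equality occurs at only finitely many $t$ in a bounded interval. Outside any fixed neighborhood of these values and of $0$, and for large $K$, the integer $k$ is counted if and only if $t$ satisfies \eqref{eq:N} at $\hat\eta$.
\end{proof}

For example, consider a smooth family with $\alpha=\beta=0$. Then $(\ee^{-2}a,\ee^{-2}\omega,\ee^{-1}b,\ee^{-1}g)$ has a limit $\hat\eta$. If $\hat\eta$ satisfies the conditions of Proposition \ref{pr:limit} and $\cN(\hat\eta)>0$, then
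\[
\kappa(\ee)\sim\cN(\hat\eta)\,\ee^{-1}, \qquad \ee_K\sim\cN(\hat\eta)\,K^{-1}.
\]
In these directions $K$ attractors persist much further than the inverse square law allows.

We call the codimension-four point {\em non-degenerate} if $J_0=\det\frac{\partial(a,\omega,b,g)}{\partial p}\big|_{p=0}$ is nonzero. Every $\hat\eta$ then arises from some family. By Theorem \ref{th:rigid}(i), $a$ and $b$ are independent linear combinations of $\ln\delta_L$ and $\ln\delta_R$. So non-degeneracy just means that $\omega$ and $g$ have independent differentials on the plane $\delta_L=\delta_R=1$. On the curve $\omega=0$ in this plane, $g=\tr M_\cY-\tr(M_\cX M_\cY)$, which is $-\omega_{12}\gamma_{21}$ in the notation of \cite[\S4.3]{Si14b}. In each of the three examples given there, $\partial\omega/\partial\tau_L\ne0$ and the formula for $\gamma_{21}$ has a simple zero in $\tau_R$. All three are therefore non-degenerate.

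The set $\{\cN>1\}$ is unbounded, so to measure the region where $\kappa\ge K$ we need estimates that hold throughout a fixed neighborhood. Let $\lambda=\sqrt{\max(0,-\omega)}$. Let $t_*=\pi/\sqrt\omega$ if $\omega>0$, and $t_*=\infty$ otherwise. Put
\[
\Lambda_*=\ln\Big(1+r_{22}-\frac{r_{12}r_{21}}{2+r_{11}}\Big)=-b+\cO(|p|^2).
\]
The following lemma is proved in Appendix \ref{app:bounds}.

\begin{lemma}
\label{le:apriori}
There is a constant $C$ such that if $p$ is small, $K$ is large and $\kappa(p)\ge K$, then, with $\varrho=\lambda+K^{-1}$:
\begin{enumerate}
\item[i)] $\omega\le CK^{-2}$ and $|a|\le C\varrho K^{-1}$;
\item[ii)] either $|\Lambda_*|\le C\varrho$, or $\omega>0$ and $|\Lambda_*-at_*|\le C\varrho$;
\item[iii)] $|g+d\lambda|\le CK^{-1}e^{-\lambda K/8}$.
\end{enumerate}
\end{lemma}

\begin{theorem}
\label{th:volume}
The number $\cV={\rm vol}\{\eta\in\mathbb{R}^4:\cN(\eta)>1\}$ is positive and finite. For every non-degenerate codimension-four point and every sufficiently small neighborhood $\cU$ of it,
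\[
{\rm vol}\{p\in\cU:\kappa(p)\ge K\}\sim\frac{\cV}{|J_0|}\,K^{-6} \qquad\text{as } K\to\infty.
\]
\end{theorem}

\begin{proof}
It is enough to treat small boxes $\cU$ in the coordinates $(a,\omega,b,g)$. Let $E_K$ be the image of $\{p\in\cU:\kappa(p)\ge K\}$ in the variables $\hat\eta=(K^2a,K^2\omega,Kb,Kg)$. The required volume is $K^{-6}$ times the integral over $E_K$ of a bounded density that converges pointwise to $1/|J_0|$. By \eqref{eq:homog}, the set $\{\cN=1\}$ has uncountably many disjoint images under invertible linear maps, so it has measure zero. By Proposition \ref{pr:limit}, the indicator function of $E_K$ therefore converges almost everywhere to that of $\{\cN>1\}$.

Fix $\hat a$ and $\hat\omega\ne0$, let $\hat\lambda=\sqrt{\max(0,-\hat\omega)}$, and consider the corresponding slice of $E_K$. By Lemma \ref{le:apriori}(i) it is empty unless
\begin{equation}
\hat\omega\le C, \qquad |\hat a|\le C(1+\hat\lambda).
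\label{eq:base}
\end{equation}
For fixed $a$ and $\omega$, the map $(b,g)\mapsto(-\Lambda_*,g+d\lambda)$ is uniformly $C^1$-close to the identity, and it sends $(0,0)$ to a point of size $\cO(K^{-1})$. By parts (ii) and (iii) of the lemma, the slice lies in a bounded set independent of $K$, and its area is at most $C(1+\hat\lambda)e^{-\hat\lambda/8}$. This bound is integrable over \eqref{eq:base}.

Dominated convergence, first in $(\hat b,\hat g)$ and then in $(\hat a,\hat\omega)$, gives the asymptotic formula. Since non-degenerate points exist, it also gives $\cV<\infty$. Finally $\cV>0$ by \eqref{eq:homog}, because $\cN$ is positive on an open set.
\end{proof}

\subsection{A curve of codimension-three points}

\begin{theorem}
\label{th:curve}
Every non-degenerate codimension-four point is an end-point of an analytic curve of codimension-three points for the same $\cX$ and $\cY$. The curve lies in the plane $\delta_L=\delta_R=1$.
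\end{theorem}

\begin{proof}
By the implicit function theorem, the equations $a=b=0$, $\omega=-\lambda^2$ and $g=-d\lambda$ define an analytic curve $p(\lambda)$ with $p(0)=0$. Fix a small $\lambda>0$. The eigenvalues of $M_\cX$ are $e^{\pm\lambda}$. Its eigenvectors are nearly parallel to $\zeta$, so they are not vertical. The matrix $M_{\cS[k]}$ has determinant $1$ and trace $-de^{-\lambda T}$, so the $\cS[k]$-cycle is unique and stable for all large $k$.

It remains to verify admissibility. By \eqref{eq:reversible} the cycle has $x_0=x_h$. This is an affine equation for the zeroth point $w=(u,v)$, independent of $k$. By Theorem \ref{th:rigid}(ii), its linear part at $p=0$ vanishes on $P_0$ but not on $\zeta$, so is a nonzero multiple of $u$. Hence $|u|\le C(1+\lambda|v|)$.

As $T\to\infty$ we have $I_-/s_1\to1/\lambda$, $s_0/s_1\to\lambda$ and $1/s_1\to0$. So for large $k$, equation \eqref{eq:green} gives $v\ge\frac1{2\lambda}-3\lambda|w|$. For small $\lambda$ the two inequalities imply $v\ge\frac1{3\lambda}$, and Lemma \ref{le:adm}(i) applies.
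\end{proof}

For example, $\cX=L$, $\cY=R^2$ and $\mu=1$ give a codimension-four point at $(\tau_L,\tau_R)=(2,0)$, and the curve is $\tau_L=2\cosh\lambda$, $\tau_R=e^{-\lambda}-1$. The argument against such curves in \cite[\S6]{Si14b} supposes that $\tr M_\cX>2$ requires $\beta>0$. Along the curve above $\tr M_\cX=2\cosh\lambda$, so $\beta=0$.

%=====================================================================
\section{Discussion}
\label{sec:conc}

\subsubsection*{Summary}

Both scaling laws of \cite{Si14b} have been sharpened to asymptotic formulas with a constant prefactor. In the codimension-four case the constant has a universal form. The reason is Theorem \ref{th:rigid}: the admissible excursions fill exactly one fundamental domain, and the unperturbed cycles sit at its center. Dissipation moves them away from the center at a rate given by \eqref{eq:osc}, and they are lost when they reach its edge. The two mechanisms are also closely related. By Theorem \ref{th:curve}, a non-degenerate codimension-four point is a limit of codimension-three points at which $\lambda_u\to1$.

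\subsubsection*{Outlook}

We do not know whether degenerate codimension-four points exist. Theorems \ref{th:rigid} and \ref{th:main} and Proposition \ref{pr:limit} would apply to them, but Theorems \ref{th:volume} and \ref{th:curve} would not. We have not evaluated $\cV$, nor treated the borderline directions $\beta<\alpha=0$ and $\beta=\alpha<0$. As in \cite{Si14b}, only $\cX^k\cY$-cycles have been counted, and the map may have other attractors. The arguments of \S\ref{sec:rigid} rely on the cyclic order of rays in the plane, so an extension to higher dimensions would need a different approach.

\appendix

%=====================================================================
\section{A derivation of the last formula in (\ref{eq:firstOrder})}
\label{app:symmetry}

Since $r_{11}+r_{22}=-2b+\cO(|p|^2)$, it suffices to show that $r_{11}-r_{22}=\cO(|p|^2)$. Let
\[
Q=\begin{bmatrix}\psi\tau_L-\delta_L&\psi\\\psi&1\end{bmatrix}, \qquad \psi=\frac{\delta_R-\delta_L}{\tau_R-\tau_L}.
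\]
By Theorem \ref{th:rigid}(i), $Q$ is analytic in $p$ and equals ${\rm diag}(-1,1)$ at $p=0$. Direct multiplication shows that $A_J^{\sf T}Q=QA_J$ for $J=L,R$.

Take $k$ large and let $N=kn+q$. For $i,j\in\mathbb{Z}$, let $\Psi_{j,i}$ be the transition matrix from position $i$ to position $j$ along $\cS[k]$. The symmetry $\cS[k]_{h-i}=\cS[k]_i$ gives $\Psi_{j,i}^{\sf T}Q=Q\Psi_{h+1-i,\,h+1-j}$. So $H=Q\Psi_{h+1,0}$ is symmetric. It is also invertible and independent of $k$. By periodicity $\Psi_{h+1+N,0}=\Psi_{h+1,-N}$, so $HM_{\cS[k]}=Q\Psi_{h+1,-N}$ is symmetric too.

Now express the bilinear form $H$ in the basis $e_1,e_2$. Then $He^{(k+c)B}\Gamma$ is symmetric for all large $k$. The matrices $e^{(k+c)B}$ span the same space as $I$ and $B$, so $H\Gamma$ and $HB\Gamma$ are symmetric.

At $p=0$ we have $\Gamma=-I$, and the symmetry of $HB$ gives $H_{11}=0$. Also $e_2=2P_0$. Writing $x_i=x(P_i)$ and using Theorem \ref{th:rigid}(ii),
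\[
\tfrac14H_{22}=P_0^{\sf T}QP_{h+1}=-x_0x_{h+1}+x_{-1}x_h=0.
\]
So for small $p$ the entries $H_{11}$ and $H_{22}$ are $\cO(|p|)$, while $H_{12}$ is bounded away from zero. The symmetry of $H\Gamma$ reads $H_{12}(r_{11}-r_{22})=H_{11}r_{12}-H_{22}r_{21}$, which is $\cO(|p|^2)$ as required.

%=====================================================================
\section{Proof of Lemma \ref{le:apriori}}
\label{app:bounds}

Throughout, $|p|$, $\varrho$ and $|a|$ are as small as we please, and the constants do not depend on how small they are. Lemma \ref{le:adm} gives $k-1<t_*$ for every counted $k$, so $\omega\le CK^{-2}$.

Let $\Delta(t)=\min(t,t_*-t)$. Among the values of $T$ for which $k$ is counted, we can choose $T_1<T_2$ with $T_2-T_1\ge K/4$ and $\Delta\ge K/4$ on $[T_1,T_2]$. On $(0,t_*)$ we have
\begin{equation}
s_1\ge\Delta/2, \qquad |s_0-\lambda s_1|\le1.
\label{eq:sBounds}
\end{equation}
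Hence $1/s_1\le8/K$ and $|s_0/s_1|\le8\varrho$ on $[T_1,T_2]$. For $0<t<t_*$ define
\[
\Lambda(t)=\ln\frac{I_+(t)}{I_-(t)}, \qquad m(t)=at-\Lambda(t), \qquad E(t)=\frac{e^{at}}{s_1(t)}.
\]

{\em Step 1: an estimate at $T_1$ and $T_2$.} Let $T$ be either value and let $w=w(T)=(u,v)$. Lemma \ref{le:adm}(ii) gives $|w|\le C(1+|v|)$. By \eqref{eq:stab}, $e^{-aT}<e^b$, so \eqref{eq:green} gives $|v|\le I_-/s_1+C(\varrho+|a|)|w|$. Restricting the integral that defines $I_-$ to $[T-1,T]$ shows that $I_-/s_1\ge\frac12$. Hence $|w|\le CI_-/s_1$. By \eqref{eq:UV},
\[
I_+-e^{\Lambda_*}I_-=U+\frac{r_{12}}{2+r_{11}}V,
\]
and this is at most $Ce^{aT}|w|$ in modulus because $0<D<4$. Therefore
\begin{equation}
\big|e^{\Lambda(T_j)}-e^{\Lambda_*}\big|\le CE(T_j), \qquad j=1,2.
\label{eq:ends}
\end{equation}

{\em Step 2: a differential equation.} We have $I_\pm''+\omega I_\pm=e^{\pm at}$, and hence
\[
s_1I_\pm'-s_0I_\pm=\int_0^ts_1(t')e^{\pm at'}dt'=e^{\pm at}I_\mp.
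\]
It follows that $\Lambda'=2\sinh(m)/s_1$, or equivalently
\begin{equation}
m'=a-\frac{2\sinh m}{s_1}, \qquad \big(e^\Lambda\big)'=\big(1-e^{-2m}\big)E.
\label{eq:ode}
\end{equation}
Suppose $a\ge0$. By \eqref{eq:sBounds}, the function $\underline m={\rm arsinh}(a\Delta/5)$ satisfies $\underline m'\le a/5\le a-2\sinh(\underline m)/s_1$ almost everywhere. Both $m$ and $\underline m$ tend to $0$ as $t\to0$, and $m-\underline m$ is increasing wherever it is negative. So $m\ge\underline m$. Since $m$ is odd in $a$, for either sign of $a$ the function $m$ has the sign of $a$, the function $\Lambda$ is monotone, and
\begin{equation}
\sinh|m|\ge|a|\Delta/5.
\label{eq:mLower}
\end{equation}

{\em Step 3: the three bounds.} Let $T$ be whichever of $T_1$ and $T_2$ gives the larger value of $E$. By \eqref{eq:ends} and \eqref{eq:ode},
\[
\int_{T_1}^{T_2}\big|1-e^{-2m}\big|E\,dt\le CE(T).
\]
Let $\varrho'=\varrho+|a|$, so that $|E'/E|\le8\varrho'$ on $[T_1,T_2]$. On the subinterval of length $1/(4\varrho')\le K/4$ that has $T$ as an end-point, $E\ge e^{-2}E(T)$. This subinterval therefore contains a point $t_1$ with $|1-e^{-2m(t_1)}|\le C\varrho'$, and so $|m(t_1)|\le C\varrho'$. By \eqref{eq:mLower}, $|a|\Delta(t_1)\le C(\varrho+|a|)$. As $\Delta(t_1)\ge K/4$ is large, we conclude that
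\begin{equation}
|a|\Delta(t_1)\le C\varrho, \qquad |m(t_1)|\le C\varrho.
\label{eq:t1}
\end{equation}
This completes (i).

By \eqref{eq:ends} and the monotonicity of $\Lambda$,
\[
\big|e^{\Lambda(t_1)}-e^{\Lambda_*}\big|\le CE(t_1)=\frac{Ce^{\Lambda(t_1)+m(t_1)}}{s_1(t_1)}\le\frac{Ce^{\Lambda(t_1)}}{K}.
\]
Hence $\Lambda_*=\Lambda(t_1)+\cO(K^{-1})=at_1+\cO(\varrho)$. With \eqref{eq:t1} this gives (ii).

In particular $at_1$ is bounded, and so is $aT$. By \eqref{eq:stab} and \eqref{eq:sBounds}, $|g+d\lambda|\le C/s_1(T)$. If $\omega\ge0$ then $s_1(T)\ge K/8$. If $\omega<0$ then $s_1(T)\ge\sinh(\lambda K/4)/\lambda\ge Ke^{\lambda K/8}/C$. This gives (iii). \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Fe08}
U.~Feudel.
Complex dynamics in multistable systems.
{\em Int. J. Bifurcation Chaos}, 18(6):1607--1626, 2008.

\bibitem{LaRaI}
J.C.~Lagarias and E.~Rains.
Dynamics of a family of piecewise-linear area-preserving plane maps I. Rational rotation numbers.
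{\em J. Difference Equ. Appl.}, 11, 2005. arXiv:math/0301294.

\bibitem{LaRaII}
J.C.~Lagarias and E.~Rains.
Dynamics of a family of piecewise-linear area-preserving plane maps II. Invariant circles.
{\em J. Difference Equ. Appl.}, 11, 2005. arXiv:math/0303007.

\bibitem{MuMc}
S.S.~Muni, R.I.~McLachlan and D.J.W.~Simpson.
Unfolding globally resonant homoclinic tangencies.
arXiv:2108.07476, 2021.

\bibitem{NuYo92}
H.E.~Nusse and J.A.~Yorke.
Border-collision bifurcations including ``period two to period three'' for piecewise smooth systems.
{\em Phys. D}, 57:39--57, 1992.

\bibitem{RoSa21}
J.A.G.~Roberts, A.~Saito and F.~Vivaldi.
Critical curves of a piecewise linear map.
arXiv:2104.07197, 2021.

\bibitem{Si14a}
D.J.W.~Simpson.
Sequences of periodic solutions and infinitely many coexisting attractors in the border-collision normal form.
{\em Int. J. Bifurcation Chaos}, 24, 2014. arXiv:1312.2651.

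\bibitem{Si14b}
D.J.W.~Simpson.
Scaling laws for large numbers of coexisting attracting periodic solutions in the border-collision normal form.
{\em Int. J. Bifurcation Chaos}, 24, 2014. arXiv:1403.4678.

\bibitem{Si20}
D.J.W.~Simpson.
Unfolding codimension-two subsumed homoclinic connections in two-dimensional piecewise-linear maps.
{\em Int. J. Bifurcation Chaos}, 30, 2020. arXiv:1907.02653.

\bibitem{SiTu17}
D.J.W.~Simpson and C.P.~Tuffley.
Subsumed homoclinic connections and infinitely many coexisting attractors in piecewise-linear maps.
{\em Int. J. Bifurcation Chaos}, 27, 2017. arXiv:1611.00067.

\end{thebibliography}

\end{document}
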